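\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\bL}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\et}{{\text{\rm \'et}}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Spec}{{\rm Spec}}
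\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Cobordism of higher classifying spaces]
{Root stacks and the algebraic cobordism of higher classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that algebraic cobordism with finite coefficients satisfies descent
along root stacks. Combining this with the norm residue theorem, we prove that
the algebraic and the complex cobordism of a connected $\pi$-finite $H$-space
agree with finite coefficients. The same holds for all iterated classifying
stacks of a torus. This determines the cobordism characteristic classes, with
finite coefficients, of Brauer classes and of higher gerbes on smooth complex
varieties.

As an application, every integral complex cobordism class on a smooth complex
variety which is pulled back from such an $H$-space by a continuous map is
algebraic. We also show that the class depends only on the restriction of the
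map to a dense Zariski open subset.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a complex linear algebraic group. The ring $\Omega^*(BG)$ of
Deshpande \cite{DD} is the coefficient ring of the equivariant cobordism theory
developed by Krishna in \cite{K1} and \cite{K2}. Its elements are the
characteristic classes of $G$-torsors with values in the algebraic cobordism of
Levine and Morel \cite{LM}. A basic question, which goes back to Totaro
\cite{Totaro2} and Yagita \cite{Yagita}, is when these classes are exactly the
topological ones, that is, when the map $\Omega^*(BG) \to MU^{2*}(BG)$ is an
isomorphism. This holds for diagonalizable groups and for several classical
groups \cite{DD}, and it holds for all groups with rational coefficients
\cite{K1}. The integral proofs compute both sides with the help of linear
representations of $G$.

In this paper we answer the question for higher classifying spaces, where there
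are no linear representations to work with. A space $Z$ is {\sl $\pi$-finite}
if its homotopy groups are finite and almost all of them vanish. For such a
space, let $\Omega^*(Z;\Z/m)$ be the ring of natural transformations
\[
[X(\C), Z] \to \Omega^*(X)/m
\]
on smooth complex varieties $X$. For $Z = BG$ with $G$ finite, this is the usual
cobordism ring of $BG$ with $\Z/m$-coefficients. Our main result,
Theorem~\ref{thm:Main}, says that for every connected $\pi$-finite $H$-space $Z$
and every $m \ge 1$, there is an isomorphism of graded algebras over the Lazard
ring
\begin{equation}\label{eqn:intro}
MU^{2*}(Z)/m \xrightarrow{\cong} \Omega^*(Z;\Z/m).
\end{equation}
This covers the iterated classifying spaces $B^nA$ of finite abelian groups and
the connected infinite loop spaces of all $\pi$-finite spectra, whatever their
$k$-invariants. For a torus $T$ of rank $r$ and $n \ge 2$, we deduce in
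Corollary~\ref{cor:torus} that the natural transformations
$H^n_{\et}(X,T) \to \Omega^*(X)/m$ are given by
\[
\Omega^*(B^nT;\Z/m) \cong MU^{2*}\left(K(\Z^r, n+1);\Z/m\right).
\]
For $n = 1$ this is the power series ring on which the theory of \cite{K2} is
built. For $n = 2$ and $r = 1$, it gives all characteristic classes of Brauer
classes.

The isomorphism \eqref{eqn:intro} produces algebraic cycles. We show in
Corollary~\ref{cor:alg} that for any continuous map $z : X(\C) \to Z$, the whole
subring $z^*MU^*(Z)$ of the integral complex cobordism of $X$ is algebraic. As a
consequence, a mod $p$ cohomology class of $Z$ is algebraic on every variety
mapping to $Z$ if and only if it lifts to complex cobordism
(Corollary~\ref{cor:AH}). For these universal classes, the obstruction of
Atiyah--Hirzebruch and Totaro \cite{Totaro1} to the integral Hodge conjecture is
thus the only one.

The proof computes neither side of \eqref{eqn:intro}. Its main ingredient is a
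result on torus-equivariant cobordism, Theorem~\ref{thm:root}: with finite
coefficients, the cobordism of a variety injects into that of any of its root
stacks, and the image is described by descent. The corresponding statement for
Chow groups is false. It follows that the cobordism characteristic classes of a
map to a nilpotent $\pi$-finite space depend only on its restriction to the
generic point (Theorem~\ref{thm:birat}). At the generic point, the norm residue
theorem describes the maps to an $H$-space by symbols and Steinberg relations.
The symbols give a splitting principle (Theorem~\ref{thm:split}), and the
Steinberg relations can be checked on a root stack of the projective line.

Let us relate this to earlier work. The topological side was computed by Ravenel
and Wilson \cite{RW}, Hopkins, Ravenel and Wilson \cite{HRW}, and Ravenel, Wilson
and Yagita \cite{RWY}; see also Tamanoi \cite{Tamanoi}. They show in particular
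that $\pi$-finite loop spaces have no cobordism in odd degrees. We do not use
their results, and we obtain this vanishing for all $\pi$-finite $H$-spaces from
the norm residue theorem. The idea that Milnor operations turn a Galois
cohomology class into an algebraic cycle is due to Voevodsky \cite{Voevodsky},
and Gu \cite{Gu} constructed such cycles on $BPGL_n$. These are examples of the
classes in \eqref{eqn:intro}, read in the Chow ring, for Eilenberg--Mac Lane
spaces. Vishik \cite{Vishik2} classified the operations whose source is a theory
obtained from $\Omega^*$ by change of coefficients; our sources are not of this
kind. The algebra in Lemma~\ref{lem:alg} is modeled on the computation of the
Morava $K$-theory of $B\mu_n$ and its self-duality \cite{GS}.
Lemma~\ref{lem:KN} is a simple case of the comparison between infinite root
stacks and Kato--Nakayama spaces \cite{CSST}, and the Steinberg relation in
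homotopy theory appears in \cite{HK}.

We do not settle Totaro's conjecture for non-abelian groups, and we do not
determine the characteristic classes of $H$-spaces with values in Chow groups.
Remark~\ref{remk:sharp} explains why our method needs cobordism and finite
coefficients.

\section{Recollection of cobordism}\label{section:Rec}
\noindent
{\bf Notations.} A {\sl variety} is a smooth quasi-projective scheme over $\C$.
Disconnected varieties are treated one component at a time. For a space $Z$, we
write $Z(X) = [X(\C), Z]$. The complement of the zero section of a vector bundle
$E$ is denoted by $E^{\circ}$. We write $\bL$ for the Lazard ring, $[n](x)$ for
the $n$-series of the universal formal group law, and
$\langle n \rangle(x) = [n](x)/x$.

By the Chinese remainder theorem, it is enough to consider a prime power
$m = p^k$. We fix it and set
\[
h^*(X) = \Omega^*(X)/m, \qquad \htop^*(X) = MU^*(X(\C);\Z/m).
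\]
The realization map is denoted by $\cl : h^i(X) \to \htop^{2i}(X)$.

\subsection{Basic properties}
We use the projective bundle formula and the following known facts. The first
three follow from \cite{LM}, from the isomorphism $\Omega^* \cong MGL^{2*,*}$ and
the vanishing of $MGL^{2*+1,*}$ on varieties \cite{Levine}, \cite{Hoyois}, and
from the purity and blow-up theorems of \cite{MV}. The last is
\cite[Theorem~4.3]{Vishik1}.

\begin{thm}\label{thm:Basic}
Let $X$ be a variety. \\
$(i)$ For a smooth divisor $i : D \to X$ with complement $U$, there is an exact
sequence
\[
(MGL/m)^{2d-1,d}(U) \xrightarrow{\partial} h^{d-1}(D) \xrightarrow{i_*}
h^d(X) \to h^d(U) \to 0.
\]
It is natural in the pair $(X,U)$ if $h^{d-1}(D)$ is identified with cohomology
with supports by the Thom isomorphism. The map $i^*i_*$ is multiplication by the
first Chern class of the normal bundle. \\
$(ii)$ For a vector bundle $E$ of rank $r$ on $X$, one has
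$h^*(E^{\circ}) = h^*(X)/(c_r(E))$. \\
$(iii)$ For a blow-up $\wt{X} \to X$ with smooth center, the map
$h^*(X) \to h^*(\wt{X})$ is injective. Its image consists of the classes whose
restriction to the exceptional divisor comes from the center. \\
$(iv)$ The $\bL$-module $\Omega^*(X)$ has a presentation with generators in
non-negative and relations in positive codimensions.
\end{thm}

The theory $\htop^*$ has the usual long exact sequences. In particular,
$\htop^*(X)/(c_r(E))$ injects into $\htop^*(E^{\circ})$. Pull-back to a blow-up
is injective on $\htop^*$, and $\htop^*(X)$ is finitely presented over the
coherent ring $\bL$.

We fix an integer $d$ from now on. A surjective morphism of varieties
$X' \to X$ is called {\sl faithful} if it induces injections on $h^d$,
$\htop^{2d}$ and $\htop^{2d+1}$. Blow-ups with smooth centers and projective
bundles are faithful. So is $E^{\circ} \to X$ if the rank of $E$ exceeds
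$\dim(X)$.

\subsection{Characteristic classes}
\begin{defn}
For a $\pi$-finite space $Z$, we denote by $\Omega^i(Z;\Z/m)$, or by $h^i(Z)$,
the group of natural transformations $Z(-) \to h^i(-)$ of set-valued functors on
varieties.
\end{defn}

Let $A = \mu_{n_1} \times \cdots \times \mu_{n_r}$ and
$B_N = \prod_i (\A^N \setminus 0)/\mu_{n_i}$. An $A$-torsor on $X$ defines line
bundles $L_1, \dots, L_r$. On the fiber product over $X$ of the
$(L_i^{\oplus N})^{\circ}$, the torsor is pulled back from $B_N$. For
$N > \dim(X)$, this fiber product has the same $h^*$ as $X$. It follows, as in
\cite{Totaro2}, that $h^i(BA) = \varprojlim_N h^i(B_N)$. By
Theorem~\ref{thm:Basic} $(ii)$ and Landweber's computation of $MU^*(BA)$
\cite{Landweber}, the realization is an isomorphism
\begin{equation}\label{eqn:BA}
h^*(BA) =
\frac{(\bL/m)[[x_1, \dots, x_r]]}{\left([n_1](x_1), \dots, [n_r](x_r)\right)}
\xrightarrow{\cong} \htop^{2*}(BA) = \varprojlim_N \htop^{2*}(B_N),
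\end{equation}
and $\htop^*(BA)$ vanishes in odd degrees. The power series ring here is the
graded one, as in \cite{K2}.

\subsection{A continuity lemma}
\begin{lem}\label{lem:cont}
Let $\{Y_{\alpha}\}$ be a cofiltered diagram of spaces with compatible maps
$Y \to Y_{\alpha}$. Assume that
$\varinjlim H^*(Y_{\alpha}, \F_{\ell}) \to H^*(Y, \F_{\ell})$ is bijective for all
primes $\ell$. Then $\varinjlim [Y_{\alpha}, Z] \to [Y,Z]$ is bijective for every
connected nilpotent $\pi$-finite space $Z$.
\end{lem}
\begin{proof}
The map ${\rm hocolim}\ \Map(Y_{\alpha}, Z) \to \Map(Y,Z)$ is an equivalence for
$Z = K(\F_{\ell}, j)$. A general $Z$ is built from these spaces by finitely many
principal fibrations, and filtered homotopy colimits commute with homotopy
fibers.
\end{proof}

For example, the lemma applies to a torus $T$ and the maps
$T \simeq B\pi_1(T) \to B(\pi_1(T)/n)$, where the integers $n$ are ordered by
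divisibility.

\section{Equivariant cobordism of root stacks}\label{section:Root}
In this section we compare the cobordism of a variety with that of its root
stacks \cite{Cadman}. A root stack is a quotient by a torus, and its cobordism is
the equivariant cobordism of \cite{K2}. We work directly with the mixed spaces
which define it.

\subsection{The mixed spaces}
Let $i : D \to X$ be a smooth divisor with complement $U$, and let $s$ be the
canonical section of $L = \sO(D)$. For $n \ge 1$, set
\[
Y_n = \{(e,t) \in L^{\circ} \times \A^1 \ | \ s = t^n e\}, \qquad
\lambda \cdot (e,t) = (\lambda^{-n}e, \lambda t) \ \ (\lambda \in \G_m).
\]
This is a smooth $\G_m$-variety, and $[Y_n/\G_m]$ is the $n$th root stack of $X$
along $D$. Its mixed spaces are the varieties
\[
\pi : X_{n,M} = \left(Y_n \times (\A^M \setminus 0)\right)/\G_m \to X,
\]
with inclusions $X_{n,M} \subset X_{n,M+1}$. A lift of a morphism $f : W \to X$
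to $X_{n,M}$ consists of a line bundle $\sL$ on $W$, a section $t$ of $\sL$, an
isomorphism $(\sL^{n}, t^n) \cong (f^*L, f^*s)$, and $M$ sections which generate
$\sL$.

Let $j : D_{n,M} \to X_{n,M}$ be the smooth divisor $\{t = 0\}$. Its complement
is $U \times (\A^M \setminus 0)$, and it is itself the $\G_m$-bundle
$(L \otimes \sO(-n))^{\circ}$ over $D \times \P^{M-1}$. Put $x = c_1(\sL)$ and
$c = c_1(L|_D)$. For $N = h^*(D)$ or $N = \htop^*(D)$, we set
\[
N_M = N[x]/\left([n](x) - c, \ x^M\right).
\]
A formal difference is a unit multiple of the ordinary difference. Hence
$N_M = h^*(D_{n,M})$ in the first case, and $N_M \subset \htop^*(D_{n,M})$ in the
second.

On cohomology with supports in $D$ and in $D_{n,M}$, the map $\pi^*$ is
\begin{equation}\label{eqn:Thom}
N \to N_M, \qquad \beta \mapsto \langle n \rangle(x)\,\beta.
\end{equation}
Indeed, the Thom class of $D$ pulls back to the first Chern class with supports
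of the pair $(\sL^n, t^n)$. This class comes from the total space of $\sO(1)$
over $\P^{M-1}$. There it is $\gamma(x)$ times the Thom class of the zero
section, for a power series $\gamma$ independent of $M$. Forgetting the supports
gives $x\gamma(x) = [n](x)$.

\begin{lem}\label{lem:alg}
Let $e$ be an integer. \\
$(i)$ For both choices of $N$, the map \eqref{eqn:Thom} is injective in degree
$e$ if $M \gg 0$. \\
$(ii)$ Let $N = h^*(D)$ and let $\{\gamma_M \in N_M\}_{M \ge 1}$ be a compatible
family of degree $e$. Assume that for each $M$, the two pull-backs of $\gamma_M$
to $D_{n,M} \times_D D_{n,M}$ agree. Then each $\gamma_M$ lies in the image of
$N$.
\end{lem}
\begin{proof}
We localize $\bL$ at $p$. It has polynomial generators $a_i$ of dimension
$i \ge 1$ such that $a_{q-1}$ is the coefficient of $x^q$ in $[p](x)$ whenever
$q > 1$ is a power of $p$. For $b$ large and
$\bL_0 = \Z_{(p)}[a_1, \dots, a_b]$, we can write
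$N = N^0 \otimes_{\bL_0} \bL$ for a graded $\bL_0$-module $N^0$ which is stable
under $c$. In the topological case this follows from finite presentation. In the
algebraic case it follows from Theorem~\ref{thm:Basic} $(iv)$. Indeed, $N$
vanishes in codimensions above $\dim(D)$, so no $a_i$ with $i > \dim(D)$ occurs
in the relations or in the products of $c$ with the generators.

Fix $M_0 \ge 1$. Choose a power $q$ of $p$ with $q > b+1$ and $q > M_0$, and put
$v = a_{q-1}$. Let $J = (m, a_1^B, \dots, a_{q-2}^B)$. We take $B$ so large that
$c^B = 0$ and that $J \cdot N[x]/(x^{M_0})$ vanishes in degree $e$. This is
possible because the degrees of $N$ are bounded above. We have $N/JN = N'[v]$,
where $N'$ is stable under $c$ and under all the $a_i$ other than $v$. Thus the
degree $e$ part of $N$ injects into $N'[v^{\pm 1}]$, which is a module over
\[
R = (\bL/J)[v^{-1}][c]/(c^B).
\]

The ideal $\mathfrak{n} = (p, a_1, \dots, a_{q-2}, c)$ of $R$ is nilpotent.
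Modulo $\mathfrak{n}$, the series $[p](x)$ begins with $vx^q$. Hence
$[n](x) - c$ is congruent to a unit of $R[[x]]$ times $x^w$, for some $w \ge 1$.
By Weierstrass division,
\[
R' = R[[x]]/\left([n](x) - c\right)
\]
is a free $R$-module on $1, x, \dots, x^{w-1}$, and $x$ is nilpotent in $R'$. For
$M \gg 0$, we therefore have
\begin{equation}\label{eqn:flat}
(N_M/JN_M)[v^{-1}] = N'[v^{\pm 1}] \otimes_R R'.
\end{equation}
In $R'/\mathfrak{n}R'$, the element $\langle n \rangle(x)$ is $x^{w-1}$ times a
unit of $R/\mathfrak{n}$. So $\langle n \rangle(x)$ is part of an $R$-basis of
$R'$, which proves $(i)$.

We prove $(ii)$ for $\gamma_{M_0}$. Take $M \ge M_0$ as in \eqref{eqn:flat}.
Reducing $h^*(D_{n,M} \times_D D_{n,M})$ modulo $J$ and inverting $v$ gives
$N'[v^{\pm 1}] \otimes_R R' \otimes_R R'$. By faithfully flat descent, the image
of $\gamma_M$ in \eqref{eqn:flat} is $\nu \otimes 1$ for some
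$\nu \in N'[v^{\pm 1}]$ of degree $e$.

Since $M_0 < q$, the series $[n](x)$ does not involve $v$ modulo $x^{M_0}$. Hence
$N_{M_0}/JN_{M_0} = N''[v]$ with $N'' = N'[x]/([n](x) - c, x^{M_0})$. The images
of $\gamma_{M_0}$ and $\nu$ in $N''[v^{\pm 1}]$ agree, and the first contains no
negative power of $v$. Let $\nu^+ \in N'[v] = N/JN$ be obtained by deleting from
$\nu$ the terms with negative powers of $v$. Then $\gamma_{M_0} = \nu^+$ in
$N_{M_0}/JN_{M_0}$. As $JN_{M_0}$ vanishes in degree $e$, this proves $(ii)$.
\end{proof}

\begin{thm}[Descent along root stacks]\label{thm:root}
Let $D \subset X$ be a smooth divisor and let $n \ge 1$. \\
$(i)$ The map $\pi : X_{n,M} \to X$ is faithful for $M \gg 0$. \\
$(ii)$ Let $\{\xi_M \in h^d(X_{n,M})\}_{M \ge 1}$ be a compatible family. Assume
that for each $M$, the two pull-backs of $\xi_M$ to $D_{n,M} \times_D D_{n,M}$
agree. Then there is a unique $\xi \in h^d(X)$ with $\xi_M = \pi^*\xi$ for all
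$M$.
\end{thm}
\begin{proof}
We prove $(i)$ for $h^d$; the same argument works for $\htop^*$. Choose $M$ such
that \eqref{eqn:Thom} is injective in degree $d-1$, and let $\alpha \in h^d(X)$
vanish on $X_{n,M+1}$. Then $\alpha$ vanishes on $U$, so $\alpha = i_*\beta$. By
Theorem~\ref{thm:Basic} $(i)$, we have $\langle n \rangle(x)\beta = \partial u'$
for a class $u'$ on $U \times (\A^{M+1} \setminus 0)$. The inclusion
$\A^M \setminus 0 \subset \A^{M+1} \setminus 0$ is $\A^1$-homotopic to a constant
map. The restriction of $u'$ to $U \times (\A^M \setminus 0)$ therefore comes
from a class $u$ on $U$. We get $\langle n \rangle(x)(\beta - \partial u) = 0$ in
$N_M$. Hence $\beta = \partial u$ and $\alpha = 0$.

For $(ii)$, it suffices by $(i)$ to show that each $\xi_M$ comes from $X$. Since
$h^*(U \times (\A^{M+1} \setminus 0)) = h^*(U)$, we can write
\[
\xi_{M+1} = \pi^*\alpha + j_*\gamma, \qquad \alpha \in h^d(X), \ \ \gamma \in
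N[x].
\]
Restricting to $D_{n,M+1}$ and applying Lemma~\ref{lem:alg} $(ii)$ to the family
$\{j^*\xi_M\}$, we see that $x\gamma \in N_{M+1}$ is the image of some
$\nu \in N$. Thus
\[
x\gamma - \nu = (\beta_0 + x\beta_1)\left([n](x) - c\right)
\quad {\rm in} \ N[x]/(x^{M+1})
\]
for some $\beta_0 \in N$ and $\beta_1 \in N[x]$. We cancel the constant terms and
divide by $x$. This gives $\gamma = \langle n \rangle(x)\beta_0$ in $N_M$. By
\eqref{eqn:Thom}, we conclude that $\xi_M = \pi^*(\alpha + i_*\beta_0)$.
\end{proof}

\begin{remk}\label{remk:sharp}
Part $(i)$ fails for $CH^*/p$, since the class of $D$ becomes divisible by $p$ on
$X_{p,M}$. It also fails for $\Omega^*$ with integral coefficients. Let $E$ be an
elliptic curve, let $D = E \times \{0\} \subset E \times \P^1$, and let
$\beta \in \Pic^0(E) \subset \Omega^1(D)$ have order $p$. Then $i_*\beta \neq 0$.
But $\beta$ is divisible and $x$ is killed by a power of $p$ on $D_{p,M}$, so
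$\langle p \rangle(x)\beta = p\beta = 0$.
\end{remk}

\subsection{Iterated roots}
Let $D = D_1 + \cdots + D_r$ be a strict normal crossing divisor on $X$ and let
$\bM = (M_1, \dots, M_r)$. We denote by $X_{n,\bM}$ the fiber product over $X$ of
the mixed spaces $X_{n,M_i}$ for the divisors $D_i$. On the mixed space for
$D_1$, the remaining components pull back to smooth divisors with normal
crossings. So $X_{n,\bM}$ is obtained by applying the previous construction $r$
times. By Theorem~\ref{thm:root} $(i)$, it is faithful over $X$ for a suitable
$\bM$.

\begin{lem}\label{lem:lift}
Let $f : W \to X$ be a morphism of varieties. \\
$(i)$ Given a blow-up $\wt{X} \to X$ with smooth center, there is a faithful
$W' \to W$ on which $f$ lifts to $\wt{X}$. \\
$(ii)$ Given a smooth divisor $D \subset X$ and $n \ge 1$, there is a faithful
$W' \to W$ on which $f$ lifts to $X_{n,M}$ for some $M$.
\end{lem}
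\begin{proof}
If $f(W)$ lies in the center, we pull back the exceptional divisor, which is a
projective bundle. Otherwise, we principalize the inverse image of the ideal of
the center. This proves $(i)$.

For $(ii)$, choose a non-zero rational section of $f^*L$, equal to $f^*s$ if
$f^*s \neq 0$. After blowing up $W$, its divisor has strict normal crossing
support. On a faithful iterated $n$th root, this divisor is divisible by $n$.
Hence $(f^*L, f^*s)$ acquires an $n$th root $(\sL, t)$. We finally pass to
$(\sL^{\oplus M})^{\circ}$ with $M$ large.
\end{proof}

Let $Y_n$ now denote the fiber product over $X$ of the varieties $Y_n$ for
$D_1, \dots, D_r$. Let $\sX_n$ be the Borel construction for the action of
$(\C^*)^r$ on it. Every $X_{n,\bM}$ maps to $\sX_n$ over $X$, up to homotopy. For
$n | n'$, the map $(e,t) \mapsto (e, t^{n'/n})$ induces a map
$\sX_{n'} \to \sX_n$. The section $(e,t) = (s,1)$ gives compatible maps
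$U \to \sX_n$, where $U = X \setminus D$.

\begin{lem}\label{lem:KN}
The maps $U \to \sX_n$ satisfy the hypothesis of Lemma~\ref{lem:cont}.
\end{lem}
\begin{proof}
Let $\sX_n^i$ be the part of $\sX_n$ over
$X \setminus (D_{i+1} \cup \cdots \cup D_r)$. Then $\sX^0_n \simeq U$ and
$\sX^r_n = \sX_n$. Every class in $H^*(\sX^i_n, \sX^{i-1}_n; \F_{\ell})$ is a
multiple of the equivariant Thom class of the divisor $\{t_i = 0\}$. This Thom
class pulls back on $\sX^i_{n'}$ to $n'/n$ times the Thom class. So the colimit
of the relative groups is zero for each $i$.
\end{proof}

\begin{thm}[Birational invariance]\label{thm:birat}
Let $Z$ be a connected nilpotent $\pi$-finite space. Let $z, z' \in Z(X)$ agree on
a dense Zariski open subset of $X$. Then $\Phi(z) = \Phi(z')$ for all
$\Phi \in \Omega^*(Z;\Z/m)$, and $z^* = z'^* : MU^*(Z) \to MU^*(X(\C))$.
\end{thm}
\begin{proof}
After blowing up, the complement of the open subset is a strict normal crossing
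divisor. By Lemmas~\ref{lem:cont} and \ref{lem:KN}, the maps $z$ and $z'$ agree
on some $\sX_n$, and hence on a faithful $X_{n,\bM}$. Since $d$ is arbitrary, this
proves the first assertion, and the second modulo every prime power. The groups
$MU^i(X(\C))$ are finitely generated, so the second assertion follows.
\end{proof}

\section{The splitting principle}\label{section:Split}
In this section and the next, $Z$ is a connected $\pi$-finite $H$-space and
$\pi_j = \pi_j(Z)$. The multiplication need not be associative or commutative. We
bracket all products from the left.

Let $F$ be the function field of a connected variety $X$. We set
$Z(F) = \varinjlim Z(U)$, where $U$ runs over the dense open subsets of $X$. For a
finitely generated subgroup $\Lambda$ of the torsion-free group
$F^{\times}/\C^{\times}$, let $T_{\Lambda} = \Hom(\Lambda, \C^*)$. We set
$Z(T) = \varinjlim_{\Lambda} [T_{\Lambda}, Z]$. For $U$ small, there is a
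tautological map $U \to T_{\Lambda}$, well defined up to translation. These maps
induce
\[
\rho : Z(T) \to Z(F).
\]
We use the same notation for other targets. For a finite abelian group $\pi$, the
group $H^j(F,\pi)$ is then Galois cohomology by Artin's comparison theorem. Since
$\C^{\times}$ is divisible, the norm residue theorem takes the following form.

\begin{thm}[Rost, Voevodsky \cite{Voevodsky}]\label{thm:BK}
For a finite abelian group $\pi$, the map
\[
H^j(T,\pi) = {\textstyle\bigwedge^j}(F^{\times}/\C^{\times}) \otimes \pi
\to H^j(F,\pi)
\]
is surjective. Its kernel is generated by the elements
$(f_1 \wedge \cdots \wedge f_j) \otimes \alpha$ with $j \ge 2$ and
$f_1 + f_2 = 1$.
\end{thm}

For $f_1, \dots, f_j \in F^{\times}$ and $\alpha \in \pi_j$, the {\sl symbol}
$\{f_1, \dots, f_j\}_{\alpha} \in Z(T)$ is the composite
\[
T_{\Lambda} \xrightarrow{(f_1, \dots, f_j)} (\C^*)^j \to
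S^1 \wedge \cdots \wedge S^1 = S^j \xrightarrow{\alpha} Z.
\]
We call it a {\sl Steinberg symbol} if $j \ge 2$ and $f_1 + f_2 = 1$. The curve
$C = \P^1 \setminus \{0,1,\infty\}$ has the homotopy type of a graph. Hence the
map
\begin{equation}\label{eqn:St}
C \xrightarrow{(y, 1-y)} (\C^*)^2 \to S^2
\end{equation}
is null-homotopic, and Steinberg symbols become trivial in $Z(F)$.

\begin{prop}\label{prop:symbols}
$(i)$ Every element of $Z(F)$ is the image of a product of symbols. \\
$(ii)$ If $\zeta, \zeta' \in Z(T)$ and $\rho(\zeta) = \rho(\zeta')$, then
$\zeta' = \zeta\sigma_1 \cdots \sigma_l$ for some Steinberg symbols
$\sigma_1, \dots, \sigma_l$.
\end{prop}
\begin{proof}
The Postnikov stages $P_j$ of $Z$ are $H$-spaces, and $P_j \to P_{j-1}$ is a
principal fibration with fiber $K = K(\pi_j, j)$. So $H^j(T,\pi_j)$ acts on
$P_j(T)$, and the orbits are the fibers over $P_{j-1}(T)$. The same holds for $F$.
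The action and the multiplication are two maps $P_j \times K \to P_j$ which agree
on $P_j \vee K$. They are homotopic, because $P_j \wedge K$ is $j$-connected.
Multiplication by $\{f_1, \dots, f_j\}_{\alpha}$ therefore acts on $P_j(T)$ as the
class $(f_1 \wedge \cdots \wedge f_j) \otimes \alpha$. Now $(i)$ follows by
induction on $j$ from the surjectivity in Theorem~\ref{thm:BK}.

We claim that $H^j(F,\pi_j)$ acts freely on $P_j(F)$. The stabilizer of
$z \in P_j(F)$ is trivial if the map
\[
\varinjlim \pi_1\left(\Map(U,P_j), z\right) \to
\varinjlim \pi_1\left(\Map(U,P_{j-1}), z\right)
\]
is surjective. Translation by $z$ identifies it with
$(\Omega P_j)(F) \to (\Omega P_{j-1})(F)$, where $\Omega$ denotes the loop space.
By $(i)$ for the identity component of $\Omega P_{j-1}$, the target is generated
by constant maps and symbols. These lift, since $\pi_*(P_j) \to \pi_*(P_{j-1})$ is
surjective. This proves the claim.

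To prove $(ii)$, suppose that $\zeta$ and $\zeta'$ agree in $P_{j-1}(T)$. In
$P_j(T)$, they differ by a class $u \in H^j(T,\pi_j)$. By the claim, $u$ maps to
zero in $H^j(F,\pi_j)$. By Theorem~\ref{thm:BK}, we can multiply $\zeta$ by
Steinberg symbols so that it agrees with $\zeta'$ in $P_j(T)$. This does not
change $\rho(\zeta)$, and we conclude by induction on $j$.
\end{proof}

We say that $z \in Z(X)$ is {\sl split} if $z = \zeta \circ g$, where
$g \in [X(\C), BA]$ is a torsor under a finite abelian group $A$ and
$\zeta \in [BA, Z]$.

\begin{thm}[Splitting principle]\label{thm:split}
Let $z \in Z(X)$. There are a composite $\wt{X} \to X$ of blow-ups with smooth
centers, a strict normal crossing divisor on $\wt{X}$ and an integer $n$, such that
$z$ is split on $\wt{X}_{n,\bM}$ for every $\bM$. In particular, $z$ is split on
some faithful $X' \to X$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:symbols} $(i)$, the restriction of $z$ to some dense open
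$U$ factors through a torus $T_{\Lambda}$. By Lemma~\ref{lem:cont}, the map
$T_{\Lambda} \to Z$ factors through $BA$ for a finite abelian group $A$. Thus
$z|_U = \zeta \circ g$ is split. We blow up so that the complement of $U$ is a
strict normal crossing divisor. By Lemmas~\ref{lem:cont} and \ref{lem:KN}, the
torsor $g$ extends to some $\sX_n$. By the same lemmas, $z = \zeta \circ g$ on
$\sX_n$ after $n$ is replaced by a multiple.
\end{proof}

\section{Construction of the characteristic classes}\label{section:Constr}
Fix a class $\phi \in \htop^{2d}(Z)$. Given $\zeta \in [BA,Z]$, we use
\eqref{eqn:BA} to view $\zeta^*\phi$ as an algebraic characteristic class of
$A$-torsors. For an $A$-torsor $g$ on $X$, we get a class
\[
\phi(g,\zeta) = (\zeta^*\phi)(g) \in h^d(X), \qquad
\cl\left(\phi(g,\zeta)\right) = (\zeta \circ g)^*\phi.
\]
This construction is compatible with pull-backs and with homomorphisms of finite
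abelian groups. We first show that $\phi(g,\zeta)$ depends only on
$\zeta \circ g$. We then extend it by descent to maps which are not split.

\begin{lem}\label{lem:P1}
Fix $n \ge 1$, a finite set of points of $\P^1$ and a finite abelian group $A$
with mixed spaces $B_N$. Let
$\eta_{\bM,N} \in h^d(\P^1_{n,\bM} \times B_N)$ be a family, compatible as $\bM$
and $N$ vary, with $\cl(\eta_{\bM,N}) = 0$ for all $\bM$ and $N$. Then the family
is zero.
\end{lem}
\begin{proof}
We use induction on the number $r$ of points. For $r = 0$, we apply \eqref{eqn:BA}
and the projective bundle formula. For $r > 0$, the divisor over the last point is
\[
\prod_{i < r} (\A^{M_i} \setminus 0) \times
\left((\A^{M_r} \setminus 0)/\mu_n\right) \times B_N.
\]
The first $r-1$ factors do not change $h^*$. So the family vanishes on these
divisors, by \eqref{eqn:BA} for $\mu_n \times A$. By Theorem~\ref{thm:root}
$(ii)$, it descends to a family for the first $r-1$ points. By
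Theorem~\ref{thm:root} $(i)$, the new family is again compatible and is killed by
$\cl$.
\end{proof}

\begin{prop}\label{prop:indep}
The class $\phi(g,\zeta)$ depends only on $\zeta \circ g \in Z(X)$.
\end{prop}
\begin{proof}
Given two factorizations, we pass to the product of the two groups. We can then
assume that they are $\zeta \circ g = \zeta' \circ g$ with the same $A$-torsor $g$.
Let $F$ be the function field of $X$. By Kummer theory, the generic fiber of $g$
comes from a map $T_{\Lambda} \to BA$. We view $\zeta$ and $\zeta'$ in $Z(T)$
through this map. After enlarging $\Lambda$, Proposition~\ref{prop:symbols} $(ii)$
gives $\zeta' = \zeta\sigma_1 \cdots \sigma_l$ on $T_{\Lambda}$, with Steinberg
symbols $\sigma_i$.

Put $A_n = \pi_1(T_{\Lambda})/n$. For $n$ divisible enough, all these maps are
defined on $BA_n$ and the identity holds there, by Lemma~\ref{lem:cont}. The
tautological map to $T_{\Lambda}$ defines the Kummer $A_n$-torsor over $F$. By
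Lemmas~\ref{lem:cont} and \ref{lem:KN}, it extends to a torsor $g_n$ on a faithful
$X' \to X$. A torsor under a finite group on a variety is determined by its generic
fiber, so $g_n$ lifts $g$. We are thus reduced to proving that
\begin{equation}\label{eqn:goal}
\phi(g_n, \zeta\sigma) = \phi(g_n, \zeta)
\end{equation}
for any $\zeta \in [BA_n, Z]$ and one Steinberg symbol
$\sigma = \{f, 1-f, f_3, \dots, f_j\}_{\alpha}$. We may replace $n$ by a multiple
and $X'$ by a faithful variety over it. We may assume that $f$ is not constant,
since $\sigma$ is trivial otherwise.

Define $\ov{\sigma} : (\C^*)^2 \times T_{\Lambda} \to Z$ in the same way as
$\sigma$, with the two coordinates of $(\C^*)^2$ in place of $f$ and $1-f$. Put
$\theta = (\zeta \circ {\rm pr}) \cdot \ov{\sigma}$, where ${\rm pr}$ is the
projection to $T_{\Lambda}$. Then $\zeta\sigma = \theta \circ (f, 1-f, {\rm id})$.
Since \eqref{eqn:St} is null-homotopic, $\theta$ restricts to
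$\zeta \circ {\rm pr}$ on $C \times T_{\Lambda}$.

Let $\sC_n$ be the space $\sX_n$ for the divisor $\{0,1,\infty\}$ on $\P^1$. The
Kummer $\mu_n^2$-torsor of $(y, 1-y)$ extends to a torsor $\tau$ on $\sC_n$. For
$n$ divisible enough, Lemmas~\ref{lem:cont} and \ref{lem:KN} show that $\theta$ is
defined on $B(\mu_n^2 \times A_n)$ and that
\[
\zeta\sigma = \theta \circ (f, 1-f, {\rm id}) \ \ {\rm on} \ BA_n, \qquad
\theta \circ (\tau \times {\rm id}) = \zeta \circ {\rm pr} \ \ {\rm on} \
\sC_n \times BA_n.
\]
Let $u$ be the tautological $A_n$-torsor on $B_N$. By the second identity, the
classes
\[
\eta_{\bM,N} = \phi\left((\tau,u), \theta\right) - \phi(u,\zeta)
\in h^d(\P^1_{n,\bM} \times B_N)
\]
are killed by $\cl$. They vanish by Lemma~\ref{lem:P1}.

After blowing up $X'$, the function $f$ is a morphism to $\P^1$. By
Lemma~\ref{lem:lift} and the discussion before \eqref{eqn:BA}, a further faithful
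replacement gives a morphism $X' \to \P^1_{n,\bM} \times B_N$ which lifts $f$ and
pulls $u$ back to $g_n$. It pulls $\tau$ back to the Kummer torsor of $(f, 1-f)$.
By the first identity, the pull-back of the equation $\eta_{\bM,N} = 0$ is
\eqref{eqn:goal}.
\end{proof}

We may now write $\phi(z) = \phi(g,\zeta)$ for a split $z = \zeta \circ g$.

\begin{prop}\label{prop:exist}
There is a class $\wt{\phi} \in h^d(Z)$ such that $\cl(\wt{\phi}(z)) = z^*\phi$
for every variety $X$ and every $z \in Z(X)$.
\end{prop}
\begin{proof}
Call $z \in Z(X)$ {\sl regular} if there is a class $\xi \in h^d(X)$ such that
$f^*\xi = \phi(z \circ f)$ for every morphism $f : W \to X$ for which $z \circ f$
is split. By Theorem~\ref{thm:split}, this class is unique and satisfies
$\cl(\xi) = z^*\phi$. Any pull-back of a regular element is regular, and its class
is the pull-back of $\xi$. It therefore suffices to show that every $z$ is regular.
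Split elements are regular by Proposition~\ref{prop:indep}.

Let $D \subset X$ be a smooth divisor, and suppose that $z$ is regular on $X_{n,M}$
for every $M$, with class $\xi_M$. By uniqueness, the $\xi_M$ are compatible. The
two maps from $D_{n,M} \times_D D_{n,M}$ to $X_{n,M}$ have the same composite to
$X$. So the two pull-backs of $\xi_M$ agree, again by uniqueness.
Theorem~\ref{thm:root} gives a class $\xi \in h^d(X)$ which pulls back to every
$\xi_M$. Let $f : W \to X$ be such that $z \circ f$ is split, and let $W' \to W$ be
as in Lemma~\ref{lem:lift} $(ii)$. Then $f^*\xi$ and $\phi(z \circ f)$ agree on
$W'$, and hence on $W$. Thus $z$ is regular.

Suppose next that $z$ is regular on the blow-up of $X$ along a smooth center $S$,
with exceptional divisor $E$. As before, the two pull-backs of its class to
$E \times_S E$ agree. By the projective bundle formula, its restriction to $E$
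comes from $S$. Theorem~\ref{thm:Basic} $(iii)$ and Lemma~\ref{lem:lift} $(i)$ now
show that $z$ is regular.

For an arbitrary $z$, take $\wt{X}_{n,\bM}$ as in Theorem~\ref{thm:split}. The
element $z$ is regular on it for every $\bM$. We remove the roots one at a time and
then the blow-ups, and conclude that $z$ is regular on $X$.
\end{proof}

\section{The comparison theorem}\label{section:Comp}
It remains to see that a characteristic class on varieties defines one on all
spaces. For this we approximate a finite complex by varieties.

\begin{lem}\label{lem:approx}
Let $Y$ be a finite CW complex. There is a cofiltered diagram of affine varieties
$X_{\alpha}$ with compatible continuous maps $Y \to X_{\alpha}(\C)$ such that \\
$(i)$ for every affine variety $X$, every continuous map $Y \to X(\C)$ factors
through a morphism $X_{\alpha} \to X$, and \\
$(ii)$ the hypothesis of Lemma~\ref{lem:cont} holds.
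\end{lem}
\begin{proof}
Let $R$ be the ring of continuous complex functions on $Y$. Continuous maps
$Y \to X(\C)$ to an affine variety are the same as $\C$-algebra homomorphisms
$\sO(X) \to R$. Choose a surjection $P \to R$ from a polynomial $\C$-algebra, and
let $P^h$ be the henselization of $P$ along the kernel. It is a filtered colimit of
smooth finitely generated $\C$-algebras $\sO(X_{\alpha})$. A homomorphism from a
smooth algebra to $R$ lifts to $P^h$ by Elkik's theorem \cite{Elkik}. This gives
$(i)$.

By Gabber's theorem \cite{Gabber}, $\Spec(P^h)$ and $\Spec(R)$ have the same
\'etale cohomology with torsion coefficients. Together with Artin's comparison
theorem, this gives
\[
\varinjlim H^*(X_{\alpha}(\C), \F_{\ell}) = H^*_{\et}(\Spec(R), \F_{\ell}).
\]
The map from this group to $H^*(Y,\F_{\ell})$ is induced by the morphism of topoi
$\epsilon : Y \to \Spec(R)_{\et}$, which takes an \'etale $R$-scheme to its space
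of complex points over $Y$.

Every prime ideal of $R$ lies in the maximal ideal $\mathfrak{m}_y$ of a unique
point $y \in Y$. This defines a map $\kappa : \Spec(R) \to Y$ with
$\kappa \circ \epsilon = {\rm id}$. For $V \subset Y$ open, $\kappa^{-1}(V)$ is the
union of the principal open sets of the functions with support in $V$. So $\kappa$
is continuous, and the sets $\kappa^{-1}(V)$ with $y \in V$ are cofinal among the
Zariski neighborhoods of $\mathfrak{m}_y$. The local ring $R_{\mathfrak{m}_y}$ is
the ring of germs of continuous functions at $y$. It is strictly henselian, since a
simple root of a polynomial depends continuously on the coefficients. Hence the
derived direct image of $\F_{\ell}$ from $\Spec(R)_{\et}$ to $Y$ is $\F_{\ell}$. So
$\kappa^*$ is bijective on cohomology, and so is $\epsilon^*$.
\end{proof}

\begin{prop}\label{prop:top}
Let $Z$ be a connected nilpotent $\pi$-finite space. Every natural transformation
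$\Psi : Z(-) \to \htop^i(-)$ on varieties is of the form $z \mapsto z^*\phi$ for a
unique $\phi \in \htop^i(Z)$.
\end{prop}
\begin{proof}
Let $Y$ be a finite complex and $y \in [Y,Z]$. By Lemmas~\ref{lem:cont} and
\ref{lem:approx}, $y$ comes from some $z_{\alpha} \in Z(X_{\alpha})$, and the class
$\Psi(y) = \Psi(z_{\alpha})|_Y$ is independent of the choice. By
Lemma~\ref{lem:approx} $(i)$, we have
\begin{equation}\label{eqn:nat}
\Psi(z \circ f) = f^*\Psi(z)
\end{equation}
for every affine variety $X$, every $z \in Z(X)$ and every continuous
$f : Y \to X(\C)$. In particular, $\Psi(y)$ is natural in $Y$.

The space $Z$ has a model with finite skeleta $Z^{(N)}$. The groups
$\htop^i(Z^{(N)})$ are finite, so their inverse limit is $\htop^i(Z)$. The values
of $\Psi$ on the skeleta thus define a class $\phi$, and $\Psi(y) = y^*\phi$ on
finite complexes. Taking $f$ in \eqref{eqn:nat} to be a homotopy equivalence, we
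get $\Psi(z) = z^*\phi$ on affine varieties. Jouanolou's trick extends this to all
varieties. The class $\phi$ is unique because each inclusion $Z^{(N)} \to Z$
factors through a variety.
\end{proof}

\begin{thm}\label{thm:Main}
Let $Z$ be a connected $\pi$-finite $H$-space and let $m \ge 1$. Then $MU^*(Z)$
vanishes in odd degrees. For each $\phi \in MU^{2d}(Z)/m$, there is a unique
natural transformation $\wt{\phi} : Z(-) \to \Omega^d(-)/m$ such that
$\cl(\wt{\phi}(z)) = z^*\phi$ for all $z$. The map $\phi \mapsto \wt{\phi}$ is an
isomorphism of graded $\bL$-algebras
\[
MU^{2*}(Z)/m \xrightarrow{\cong} \Omega^*(Z;\Z/m).
\]
\end{thm}
\begin{proof}
We can assume that $m$ is a prime power. A class in $\htop^{2d+1}(Z)$ pulls back to
zero under every split map, since $\htop^*(BA)$ is even. By
Theorem~\ref{thm:split}, it pulls back to zero on every variety. So it is zero by
Proposition~\ref{prop:top}. As this holds for all $m$, an odd class in $MU^*(Z)$
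vanishes on every skeleton. The reduced homology groups of $Z$ are finite, so the
system $\{MU^i(Z^{(N)})\}_N$ satisfies the Mittag-Leffler condition. Hence
$MU^*(Z)$ is even, and $\htop^{2d}(Z) = MU^{2d}(Z)/m$.

By Proposition~\ref{prop:top}, composition with $\cl$ defines a map
$h^d(Z) \to \htop^{2d}(Z)$. It is surjective by Proposition~\ref{prop:exist}. Let
$\Phi$ be in its kernel. For every $\zeta : BA \to Z$, the class
$\zeta^*\Phi \in h^d(BA)$ vanishes by \eqref{eqn:BA}. So $\Phi$ vanishes on split
maps, and $\Phi = 0$ by Theorem~\ref{thm:split}. Finally, the bijection is an
isomorphism of $\bL$-algebras because the realization
$\Omega^*(X) \to MU^{2*}(X(\C))$ is a homomorphism of $\bL$-algebras.
\end{proof}

\subsection{Algebraic cycles}
The next statement has integral coefficients.

\begin{cor}\label{cor:alg}
Let $Z$ be a connected $\pi$-finite $H$-space, let $X$ be a variety and let
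$z : X(\C) \to Z$ be a continuous map. Then $z^*MU^*(Z)$ lies in the image of
$\Omega^*(X) \to MU^{2*}(X(\C))$.
\end{cor}
\begin{proof}
Let $\phi \in MU^{2d}(Z)$. By Theorem~\ref{thm:Main}, the class of $z^*\phi$ in the
cokernel of $\Omega^d(X) \to MU^{2d}(X(\C))$ is divisible by every integer. This
cokernel is finitely generated, so the class is zero.
\end{proof}

\begin{cor}\label{cor:AH}
Let $Z$ be a connected $\pi$-finite $H$-space and let $\theta \in H^{2d}(Z,\F_p)$.
The following are equivalent. \\
$(i)$ For every variety $X$ and every $z \in Z(X)$, the class $z^*\theta$ is the
class of an algebraic cycle. \\
$(ii)$ The class $\theta$ lies in the image of $MU^{2d}(Z)$.
\end{cor}
\begin{proof}
Corollary~\ref{cor:alg} shows that $(ii)$ implies $(i)$. Conversely, the class of
an algebraic cycle lifts to complex cobordism \cite{Totaro1}, and each skeleton of
$Z$ factors through a variety. So $(i)$ implies that $\theta$ lifts to the finite
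group $MU^{2d}(Z^{(N)};\Z/p)$ for every $N$. An inverse limit of non-empty finite
sets is non-empty. Hence $\theta$ lifts to $MU^{2d}(Z;\Z/p) = MU^{2d}(Z)/p$.
\end{proof}

\subsection{Higher classifying stacks of tori}
For a torus $T$, let $\Omega^d(B^nT;\Z/m)$ denote the group of natural
transformations $H^n_{\et}(-,T) \to \Omega^d(-)/m$ on varieties.

\begin{cor}\label{cor:torus}
Let $T$ be a torus of rank $r$ and let $n \ge 2$. Then the realization induces an
isomorphism
\[
\Omega^d(B^nT;\Z/m) \xrightarrow{\cong} MU^{2d}\left(K(\Z^r, n+1);\Z/m\right).
\]
In particular, the characteristic classes ${\rm Br}(X) \to \Omega^d(X)/m$ are the
elements of $MU^{2d}(K(\Z,3);\Z/m)$.
\end{cor}
\begin{proof}
For a variety $X$ and $i \ge 2$, the group $H^i_{\et}(X,\G_m)$ is torsion
\cite{Grothendieck}. By the Kummer sequence, the map
$\varinjlim_l H^n(X, T[l]) \to H^n_{\et}(X,T)$ is bijective for $n \ge 3$. For
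$n = 2$, it is surjective with kernel $(\Pic(X) \otimes \Q/\Z)^r$, whose elements
vanish on a dense open subset. By Theorem~\ref{thm:birat}, the source and the
target have the same characteristic classes. Theorem~\ref{thm:Main} now gives
\[
\Omega^d(B^nT;\Z/m) = \varprojlim_l MU^{2d}\left(K(T[l], n);\Z/m\right).
\]
The odd groups of the spaces $K(T[l],n)$ vanish, so this limit is
$MU^{2d}(K((\Q/\Z)^r, n);\Z/m)$. The Bockstein map
$K((\Q/\Z)^r, n) \to K(\Z^r, n+1)$ induces an isomorphism on homology with finite
coefficients, and hence on $MU^*(-;\Z/m)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Cadman} C. Cadman, {\sl Using stacks to impose tangency conditions on
curves}, Amer. J. Math. {\bf 129} (2007).

\bibitem{CSST} D. Carchedi, S. Scherotzke, N. Sibilla, M. Talpo, {\sl
Kato--Nakayama spaces, infinite root stacks and the profinite homotopy type of log
schemes}, Geom. Topol. {\bf 21} (2017).

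\bibitem{DD} D. Deshpande, {\sl Algebraic cobordism of classifying spaces},
arXiv:0907.4437.

\bibitem{Elkik} R. Elkik, {\sl Solutions d'\'equations \`a coefficients dans un
anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. {\bf 6} (1973).

\bibitem{Gabber} O. Gabber, {\sl Affine analog of the proper base change theorem},
Israel J. Math. {\bf 87} (1994).

\bibitem{GS} J. Greenlees, H. Sadofsky, {\sl The Tate spectrum of $v_n$-periodic
complex oriented theories}, Math. Z. {\bf 222} (1996).

\bibitem{Grothendieck} A. Grothendieck, {\sl Le groupe de Brauer II}, in: Dix
expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem{Gu} X. Gu, {\sl Some torsion classes in the Chow ring and cohomology of
$BPGL_n$}, J. London Math. Soc. {\bf 103} (2021).

\bibitem{HRW} M. Hopkins, D. Ravenel, W. S. Wilson, {\sl Morava Hopf algebras and
spaces $K(n)$ equivalent to finite Postnikov systems}, in: Stable and unstable
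homotopy, Fields Inst. Commun. {\bf 19}, 1998.

\bibitem{Hoyois} M. Hoyois, {\sl From algebraic cobordism to motivic cohomology},
J. Reine Angew. Math. {\bf 702} (2015).

\bibitem{HK} P. Hu, I. Kriz, {\sl The Steinberg relation in $\A^1$-stable
homotopy}, Internat. Math. Res. Notices (2001).

\bibitem{K1} A. Krishna, {\sl Equivariant cobordism of schemes}, arXiv:1006.3176.

\bibitem{K2} A. Krishna, {\sl Equivariant cobordism for torus actions}, arXiv
preprint, October 2010.

\bibitem{Landweber} P. Landweber, {\sl Coherence, flatness and cobordism of
classifying spaces}, in: Proc. Advanced Study Inst. on Algebraic Topology, Aarhus,
1970.

\bibitem{Levine} M. Levine, {\sl Comparison of cobordism theories}, J. Algebra
{\bf 322} (2009).

\bibitem{LM} M. Levine, F. Morel, {\sl Algebraic cobordism}, Springer Monographs in
Mathematics, 2007.

\bibitem{MV} F. Morel, V. Voevodsky, {\sl $\A^1$-homotopy theory of schemes}, Publ.
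Math. IH\'ES {\bf 90} (1999).

\bibitem{RW} D. Ravenel, W. S. Wilson, {\sl The Morava $K$-theories of
Eilenberg--Mac Lane spaces and the Conner--Floyd conjecture}, Amer. J. Math.
{\bf 102} (1980).

\bibitem{RWY} D. Ravenel, W. S. Wilson, N. Yagita, {\sl Brown--Peterson cohomology
from Morava $K$-theory}, $K$-Theory {\bf 15} (1998), 147--199.

\bibitem{Tamanoi} H. Tamanoi, {\sl The image of the $BP$ Thom map for
Eilenberg--Mac Lane spaces}, Trans. Amer. Math. Soc. {\bf 349} (1997).

\bibitem{Totaro1} B. Totaro, {\sl Torsion algebraic cycles and complex cobordism},
J. Amer. Math. Soc. {\bf 10} (1997).

\bibitem{Totaro2} B. Totaro, {\sl The Chow ring of a classifying space}, Proc.
Sympos. Pure Math. {\bf 67}, 1999.

\bibitem{Vishik1} A. Vishik, {\sl Algebraic cobordism as a module over the Lazard
ring}, Math. Ann. {\bf 363} (2015), arXiv:1409.0156.

\bibitem{Vishik2} A. Vishik, {\sl Operations and poly-operations in algebraic
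cobordism}, arXiv:1409.0741.

\bibitem{Voevodsky} V. Voevodsky, {\sl On motivic cohomology with
$\Z/l$-coefficients}, Ann. of Math. {\bf 174} (2011).

\bibitem{Yagita} N. Yagita, {\sl Applications of Atiyah--Hirzebruch spectral
sequences for motivic cobordism}, Proc. London Math. Soc. {\bf 90} (2005).
\end{thebibliography}

\end{document}
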